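# Eigenfunction restrictions in lacunary regions: a short proof, counterexamples, and a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canzani and Toth state an exponential lower bound for Laplace eigenfunctions on a lacunary hypersurface lying within a distance $\tau_0$ of the projected support of the defect measure. We give a short proof with their definitions and an explicit $\tau_0$. The proof shows that the statement holds vacuously, and two counterexamples show that its natural stronger readings are false. We then prove non-vacuous replacements, in which the exponent $d$ improves to $O(d^{3/2})$.

## 1. Introduction

Let $(M,g)$ be a compact smooth Riemannian $n$-manifold and $P=-h^2\Delta-1$. Let $u=u_h$ be $L^2$-normalized solutions of $Pu=0$, where $h\to0$ along a sequence. If $\partial M\ne\emptyset$, impose Dirichlet or Neumann conditions. Suppose the sequence has defect measure $\mu$, and put $K=\operatorname{supp}\pi_*\mu$. We write $\|\cdot\|_Y$ for the $L^2(Y)$ norm. Thus $\liminf\|u_h\|_O>0$ for every open set $O$ meeting $K$.

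Let $\Sigma$ be a closed hypersurface with Fermi coordinates $(y,t)$. Following [CT, Definition 1.1], a tube $U=\{|t|<\tau\}\subset M\setminus K$ is *lacunary with rate* $C>0$ if there is a properly supported $h$-elliptic $Q\in\Psi_h^0(U)$ such that
$$\|\chi_2Q\chi_1u_h\|=O(e^{-C/h})\quad\text{for all }\chi_1,\chi_2\in C_c^\infty(U;[0,1])\text{ with }\chi_1=1\text{ on }\operatorname{supp}\chi_2. \tag{L}$$
The implied constant may depend on the cutoffs, but $C$ does not.

**The Canzani–Toth theorem** [CT, Theorem 1]. *Let $U$ be lacunary, and let $H$ be $\Sigma$ or an open subset of $\Sigma$. There is $\tau_0>0$ such that, if $0<d(H,K)<\tau_0$, then for every $\varepsilon>0$ and all small $h$,*
$$\|u_h\|_H\ge c_\varepsilon\, e^{-(d(H,K)+\varepsilon)/h}. \tag{1}$$

As printed, $\tau_0$ is chosen after $H$, so $\tau_0=d(H,K)$ would do. The content of the theorem lies in what $\tau_0$ may depend on. The argument in [CT] takes $\tau_0$ below a geometric constant and small compared with $C$.

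### Results

Fix $r,\kappa>0$ such that the Fermi coordinates are defined on a collar $\Sigma\times[-r,r]$ in the interior of $M$, and $|\operatorname{Hess}t|\le\kappa$ there. This collar may meet $K$. Put
$$\alpha(d)=2\sqrt\kappa\,d^{3/2},\qquad d_*=\min\{r,\,1/(9\kappa)\}.$$

**Theorem A.** *The Canzani–Toth theorem holds, for closed and open $H$, with $\tau_0=\min\{d_*,C\}$. More precisely, if $U$ is lacunary with rate $C$ and $d=d(\Sigma,K)<d_*$, then $C\le\alpha(d)<d$.*

So the implication holds because no lacunary hypersurface is that close to $K$. This is not an artefact of our proof. By Lemma 2 and interior estimates, (L) forces $\|u_h\|_H=O(e^{-(C-\varepsilon)/h})$, which is incompatible with (1) whenever $d(H,K)<C$.

One could try to give the theorem content by making $\tau_0$ more uniform or by relaxing (L). The next result rules out the natural ways of doing so.

**Theorem B.** *In each case below there are one manifold, one eigenfunction sequence with a defect measure, and closed separating hypersurfaces $H_j\subset M\setminus K$ with $d(H_j,K)\to0$, such that (1) fails on every $H_j$.*

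1. *The manifold is the round $S^3$, and every $H_j$ has a lacunary tube with $Q=I$ and $C=2$.*
2. *The $H_j$ share the same $r$ and $\kappa$, and each has a lacunary tube with $Q=I$ and some rate $C_j$. On this tube an $h$-elliptic differential operator annihilates $u_h$. No bound $\|u_h\|_{H_j}\ge e^{-A/h}$ holds for all small $h$.*

Thus $\tau_0$ must depend both on the geometry of the hypersurface and on $C$, even if it may also depend on the sequence. Case 2 also refutes the theorem for differential lacunary operators [CT, Remarks 1.2 and 1.4]. As shown in §5, it does the same if (L) is required only when $\chi_1=1$ *near* $\operatorname{supp}\chi_2$.

To state what survives, let $H\subset\Sigma$ be open and make the following assumption.

**(G)** The distance $d=d(H,K)\in(0,d_*)$ is attained at a point $q=(y_0,d)\in K$. There is a smooth $b\ge0$ on $\Sigma$ with $b(y_0)=0$, with $b\ge r$ off $H$, and with $|\operatorname{Hess}t|+|\operatorname{Hess}b|\le\kappa$ on the collar.

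For $H=\Sigma$ this only asks that $0<d<d_*$: take $b=0$ and change the sign of $t$ if necessary. Write $X_h\succeq e^{-a/h}$ if, for every $\varepsilon>0$, we have $X_h\ge e^{-(a+\varepsilon)/h}$ for all small $h$.

**Theorem C.** *Assume (G) and $d<1/(64\kappa)$, so that $4\alpha(d)<d$.*

(a) *The Cauchy data satisfy $\|u_h\|_H+\|h\partial_tu_h\|_H\succeq e^{-4\alpha(d)/h}$.*

(b) *For almost every $s\in(0,d)$, the parallel hypersurface $H_s=H\times\{s\}$ satisfies $\|u_h\|_{H_s}\succeq e^{-\alpha(d-s)/h}$. Since $d(H_s,K)=d-s$, it satisfies (1).*

(c) *Suppose $H=\Sigma$ bounds a smooth domain $\Omega$ with closure in the interior of $M$. Suppose $\|Wu_h\|_\Omega=O(e^{-C/h})$, where $C>d$ and $W$ is an $h$-elliptic differential operator near $\overline\Omega$. Then $\|u_h\|_H\succeq e^{-2\alpha(d)/h}$, so (1) holds.*

Here a differential operator $W=\sum_{|\beta|\le m}a_\beta(x;h)(hD)^\beta$ is called $h$-elliptic if its coefficients are bounded in $C^\infty$ and its symbol has modulus at least $c\langle\xi\rangle^m$. Parts (a) and (b) need no lacunarity. Part (c) applies to the integrable Laplacians of [CT, §5.2] when $H$ bounds a domain outside the projected joint level set.

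### Previous work and what is new

The only argument for (1) that I know of is in [CT]; references to it are to the arXiv text. It uses a Carleman estimate near an auxiliary geodesic sphere, an all-orders factorization of $Q$, a corrector for the remainder, and an evolution equation. Our proof of Theorem A (§§2–3) uses integration by parts and the uniform boundedness principle instead. Theorems A–C appear to be new.

For Schrödinger operators, Canzani and Toth [CT2] proved $\|u_h\|_H\ge e^{-C_H/h}$ by Green's formula when $H$ bounds a forbidden domain. Toth and Wu [TW] obtained explicit rates under control and monotonicity assumptions. I take the $3/2$-power Carleman weight from [TW], and the plan of (c) from [CT2]. Since $P$ is not positive, (c) also needs a Rellich identity. The recent lower bounds of Wu and Xiao [WX] treat the complementary case of hypersurfaces that meet the projected tori of an integrable system.

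### Standard facts

The letters $A,c$ denote positive constants independent of $h$. Rescaled interior elliptic estimates give
$$\|\nabla^ku\|_Y\le A_k\min(h,\delta)^{-k}\|u\|_{Y^\delta},\qquad \sup_Y|\nabla^ku|\le A_kh^{-k-n}\|u\|_{Y^h}. \tag{2}$$
Here $Y^\delta$ is the $\delta$-neighbourhood of $Y$, and all sets lie in a fixed compact subset of the interior.

We also use two consequences of the semiclassical calculus [Z, Chapters 4 and 14].

- An operator in $\Psi^0_h$ is locally bounded on each $H^s_h$, uniformly in $h$.
- If $Q$ is $h$-elliptic of nonnegative order and the cutoff $\zeta$ equals $1$ near a compact set, then $\|v\|\le A\|\zeta Qv\|$ for small $h$ and smooth $v$ supported in that set.

Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

## 2. Every thin slab carries mass

**Lemma 1.** *Assume (G). Let $s_0<s_1<d$ with $d-s_0<d_*$, and let $\varepsilon>0$. For all small $h$, uniformly over intervals $[s,s+\delta]\subset[s_0,s_1]$,*
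$$\|u_h\|_{H\times(s,s+\delta)}\ge\delta^2e^{-(\alpha(d-s_0)+\varepsilon)/h}.$$

*Proof.* Choose $d<T_1<T_2<T<r$ with $T-s_0<d_*$ and $\alpha(T-s_0)<\alpha(d-s_0)+\varepsilon$. Put
$$\rho=t+b(y),\qquad D=\{t\ge s_0,\ \rho\le T_2\},\qquad \psi=\alpha(T-\rho).$$
On $D$ we have $b<r$, so $D$ is a compact subset of $H\times(-r,r)$. On $D$ we also have $G:=|\nabla\rho|^2\ge1$ and $a:=3\sqrt{\kappa(T-\rho)}\in[c,1]$. Differentiating,
$$\nabla\psi=-a\nabla\rho,\qquad \operatorname{Hess}\psi=\frac{9\kappa}{2a}\,d\rho^2-a\operatorname{Hess}\rho.$$
Hence
$$\operatorname{Hess}\psi\ge-\kappa a\,g,\qquad \operatorname{Hess}\psi(\nabla\psi,\nabla\psi)\ge\tfrac72\kappa aG. \tag{3}$$

Split $e^{\psi/h}Pe^{-\psi/h}=S+Z$ into its symmetric and antisymmetric parts,
$$S=-h^2\Delta-1-|\nabla\psi|^2,\qquad Z=h(2\nabla\psi\cdot\nabla+\Delta\psi).$$
For smooth $v$ supported in $D$, integration by parts gives
$$2\operatorname{Re}\langle Sv,Zv\rangle=4h\int\Big(\operatorname{Hess}\psi(h\nabla v,h\nabla\bar v)+\operatorname{Hess}\psi(\nabla\psi,\nabla\psi)|v|^2\Big)-h^3\int(\Delta^2\psi)|v|^2,$$
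$$\int a|h\nabla v|^2=\operatorname{Re}\langle Sv,av\rangle+\int a(1+a^2G)|v|^2+\frac{h^2}2\int(\Delta a)|v|^2.$$
Using (3) and $1+a^2G\le2G$, we obtain for small $h$
$$\|(S+Z)v\|^2\ge\|Sv\|^2-4\kappa h\|Sv\|\|v\|+6\kappa h\int aG|v|^2-Ah^3\|v\|^2\ge ch\|v\|^2. \tag{4}$$

Let $\chi$ be a cutoff equal to $1$ for $\rho\le T_1$ and to $0$ for $\rho\ge T_2$, and let $\theta_\delta=\theta((t-s)/\delta)$. Apply (4) to $v=e^{\psi/h}\theta_\delta\chi u$, noting that
$$P(\theta_\delta\chi u)=\theta_\delta[P,\chi]u+[P,\theta_\delta](\chi u).$$
The first term is $O(1)$ in $L^2$ and is supported where $\psi\le\alpha(T-T_1)$. By (2), the second has norm at most $A\delta^{-2}\|u\|_{H\times(s,s+\delta)}$.

Since $\rho(q)=d<T_1$, there is a fixed neighbourhood of $q$ on which $\theta_\delta\chi=1$ and $\psi\ge\alpha(T-T_1)+c$. The mass of $u$ there is bounded below, because $q\in K$. Therefore
$$ch^{1/2}e^{(\alpha(T-T_1)+c)/h}\le Ae^{\alpha(T-T_1)/h}+A\delta^{-2}e^{\alpha(T-s_0)/h}\|u\|_{H\times(s,s+\delta)}.$$
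Absorbing the first term on the right proves the lemma. ∎

## 3. Lacunarity is exponential smallness

**Lemma 2.** *If (L) holds, then $\|u_h\|_{\{|t|<s\}}=O(e^{-(C-\varepsilon)/h})$ for all $0<s<\tau$ and $\varepsilon>0$.*

The point is that (L) allows cutoffs whose supports touch. It therefore extends to very steep cutoffs, with a polynomial loss.

*Proof.* The function
$$m(s)=\min\Big\{C,\ \liminf_{h\to0}\big(-h\log\|u_h\|_{\{|t|<s\}}\big)\Big\}$$
is nonincreasing. It suffices to prove $m(s)=C$ at each continuity point $s$, since these points are dense.

Take $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ near $\{|t|\le s\}$. For large integers $j$ put
$$\chi_j^-=\theta(j(s-|t|)),\qquad \chi_j^+=\zeta\,\theta(j(|t|-s)),\qquad e_j=\zeta-\chi_j^--\chi_j^+.$$
Then $0\le e_j\le1$, and $e_j$ is supported where $\big||t|-s\big|\le1/j$. We claim that, for some $A,N$ independent of $j$ and $h$,
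$$\|\chi_j^-Q\zeta u\|+\|\chi_j^-Q\chi_j^+u\|+\|\chi_j^+Q\chi_j^-u\|\le Aj^Ne^{-C/h}. \tag{5}$$

First, if $\chi,\chi'\in C_c^\infty(U;[0,1])$ and $\chi\chi'=0$, then $\|\chi Q\chi'u\|=O(e^{-C/h})$. To see this, take a cutoff $\zeta'$ equal to $1$ on both supports, apply (L) with $\chi_1=\zeta'$ and with $\chi_1=\zeta'-\chi'$, and subtract.

Now consider the Fréchet space of real sequences $\beta$ with $\sum j^N|\beta_j|<\infty$ for all $N$. The sums $\chi^\pm_\beta=\sum\beta_j\chi_j^\pm$ converge in $C^\infty$, and $\chi^-_\beta\chi^+_\gamma=0$. Split $\beta$ and $\gamma$ into positive and negative parts and rescale. Then (L) and the preceding observation show that
$$e^{C/h}\chi^-_\beta Q\zeta u,\qquad e^{C/h}\chi^-_\beta Q\chi^+_\gamma u,\qquad e^{C/h}\chi^+_\gamma Q\chi^-_\beta u$$
are bounded in $L^2$, uniformly in $h$, for each fixed $\beta,\gamma$. By the Banach–Steinhaus theorem, a pointwise bounded family of continuous linear or bilinear maps on Fréchet spaces is equicontinuous. Evaluating on the $j$-th unit sequence gives (5).

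Next use the identity
$$\zeta Q\chi_j^-u=\chi_j^-Q\zeta u-\chi_j^-Q\chi_j^+u+\chi_j^+Q\chi_j^-u-\chi_j^-Qe_ju+e_jQ\chi_j^-u. \tag{6}$$
Hölder's and Sobolev's inequalities give $\|e_jf\|\le Aj^{-1/(4n)}\|\zeta f\|_{H^{1/4}}$. The functions $\chi_j^-$ are bounded in $L^\infty\cap W^{1,1}$, hence in $H^{1/4}$. Locally, $Q$ has norm $O(1)$ on $L^2$ and $O(h^{-1/4})$ on $H^{1/4}$. So for fixed small $\eta>0$ and $j>1/\eta$,
$$\|e_ju\|+\|\chi_j^-Qe_ju\|+\|e_jQ\chi_j^-u\|\le Aj^{-1/(4n)}h^{-1/4}\|u\|_{C^1(|t|\le s+\eta)}.$$
Ellipticity gives $\|u\|_{\{|t|<s\}}\le A\|\zeta Q\chi_j^-u\|+\|e_ju\|$. Combining these bounds with (2), (5) and (6),
$$\|u\|_{\{|t|<s\}}\le Aj^Ne^{-C/h}+A_\eta\, j^{-1/(4n)}h^{-n-2}\|u\|_{\{|t|<s+2\eta\}}.$$
Take $j=\lceil e^{\varepsilon/h}\rceil$. Let $h\to0$ and then $\eta\to0$. By continuity of $m$ at $s$,
$$m(s)\ge\min\{C-N\varepsilon,\ m(s)+\varepsilon/(4n)\}.$$
Hence $m(s)\ge C-N\varepsilon$ for every $\varepsilon>0$. ∎

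**Proof of Theorem A.** Suppose $d=d(\Sigma,K)<d_*$. Apply Lemmas 1 and 2 to a fixed slab $\Sigma\times(0,\delta)$ with $\delta<\min(\tau,d)$. They give $C\le\alpha(d)<d$. So in all cases $d(H,K)\ge d(\Sigma,K)\ge\min\{d_*,C\}$. ∎

## 4. Proof of Theorem C

**(a)** Let $X=\|u\|_H+\|h\partial_tu\|_H$ and $\delta\le h$. Lemma 1, Taylor's formula and (2) give
$$\delta^2e^{-(\alpha(d)+\varepsilon)/h}\le\|u\|_{H\times(0,\delta)}\le A\delta^{1/2}\big(X+\delta^2h^{-n-2}\big).$$
Take $\delta=e^{-2(\alpha(d)+2\varepsilon)/h}$. The last term is absorbed, leaving $X\ge ce^{-(4\alpha(d)+7\varepsilon)/h}$.

**(b)** Put $F(s)=\|u\|_{H_s}^2$. By (2), $|F^{(N)}|\le A_Nh^{-N-2n}$. Fix rationals $0<s_0<s_1<d$ and $\varepsilon>0$. Write $\alpha_0=\alpha(d-s_0)$ and
$$B_h=\{s\in[s_0,s_1]:F(s)<e^{-(2\alpha_0+6\varepsilon)/h}\}.$$
Cut $[s_0,s_1]$ into equal intervals $I$ of length $\delta\in[e^{-\varepsilon/h},2e^{-\varepsilon/h}]$. By Lemma 1,
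$$\sup_IF\ge e^{-(2\alpha_0+5\varepsilon)/h}.$$

Fix an integer $N$ with $N\varepsilon>2\alpha_0+6\varepsilon$. If $|B_h\cap I|>h^{n+1}\delta$, then $B_h\cap I$ contains $N$ points at mutual distance at least $h^{n+1}\delta/(2N)$. Lagrange interpolation at these points gives
$$\sup_IF\le A_Nh^{-(n+1)N}e^{-(2\alpha_0+6\varepsilon)/h}+A_N\delta^Nh^{-N-2n},$$
which is a contradiction for small $h$. Thus $|B_h|\le h^{n+1}d$.

Weyl's law gives $\sum_hh^{n+1}<\infty$. By Borel–Cantelli, almost every $s$ lies in only finitely many $B_h$, simultaneously for all rational parameters. Let $s_0\uparrow s$ and $\varepsilon\downarrow0$.

**(c)** Orient the components of the collar so that $\Omega$ contains $\Sigma\times(0,\eta)$ or $\Sigma\times(-\eta,0)$ for small $\eta$. Lemma 1 gives $\|u\|_\Omega\succeq e^{-\alpha(d)/h}$. Since $C>\alpha(d)$, the function $v=u/\|u\|_\Omega$ satisfies $\|Wv\|_\Omega\le h$ for small $h$. Unmarked norms and integrals are now over $\Omega$.

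Let $p\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $H$ near $H$. For $h\le\delta\le\max p$, the commutator $[W,\theta(p/\delta)]$ is an $h$-differential operator with coefficients $O(h/\delta)$, supported in $\{p\ge h/3\}$. The elliptic estimate for $\theta(p/\delta)v$ and (2) therefore give $\|v\|_{\{p>\delta\}}\le Ah/\delta$. Hence
$$\|pv\|^2=\int_0^{\max p}2\delta\,\|v\|^2_{\{p>\delta\}}\,d\delta\le Ah^2\log(1/h)\le h^{3/2}. \tag{7}$$
We show that such concentration requires large boundary values.

Put $B=\|v\|_H(\|v\|_H+\|\partial_tv\|_H)$ and $\mathcal L=|\nabla v|^2-h^{-2}|v|^2=\frac12\Delta|v|^2$. For each fixed smooth $f$, Green's formula gives
$$\Big|\int f\mathcal L\Big|\le A_f(1+B). \tag{8}$$
The vector field $X=p\nabla p$ vanishes on $H$. Pairing $Pv=0$ with $Xv$ gives Rellich's identity without boundary terms:
$$2\int\Big(|\nabla p\cdot\nabla v|^2+p\operatorname{Hess}p(\nabla v,\nabla\bar v)\Big)=\int(\operatorname{div}X)\,\mathcal L.$$
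Apply (8) with $f=\operatorname{div}X$ and with $f=p$, and then (7):
$$\|\nabla p\cdot\nabla v\|^2\le Ah^{-2}\int p|v|^2+A(1+B)\le A(h^{-5/4}+B).$$
On the other hand, $\operatorname{div}X=1+O(p)$, so (7) gives
$$1-O(h^{3/4})=\int|v|^2\operatorname{div}X=-2\operatorname{Re}\int p\bar v\,\nabla p\cdot\nabla v\le2h^{3/4}\|\nabla p\cdot\nabla v\|.$$
Together these yield $h^{-3/2}\le A(h^{-5/4}+B)$, so $B\ge1$ for small $h$. By (2),
$$\|u\|_\Omega^2\le\|u\|_H(\|u\|_H+\|\partial_tu\|_H)\le Ah^{-n-1}\|u\|_H.$$
The lower bound for $\|u\|_\Omega$ completes the proof. ∎

## 5. Proof of Theorem B

### Case 1: the round sphere

On $S^3\subset\mathbb C^2$ put $w=z_2/z_1$ and
$$f_k=z_1^k\prod_{j\ge1}(1-j^2w^2)^{k_j},\qquad k_j=\lfloor k/(8j^4)\rfloor.$$
Since $\sum j^2k_j\le k/4$, this is a homogeneous holomorphic polynomial of degree $k$. It is therefore an eigenfunction, with $h^{-2}=k(k+2)$.

On $S^3$ we have $|1-j^2w^2|\le(1+|w|^2)^{j^2}=|z_1|^{-2j^2}$. Applying this to all factors, or to all but one, gives
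$$|f_k|\le|z_1|^{k/2},\qquad |f_k|\le|1-j^2w^2|^{k_j}. \tag{9}$$
On the circle $\{z_2=0\}$ we have $|f_k|=1$, so $\|f_k\|\ge ch^3$ by (2). Let $u_h=f_k/\|f_k\|$, and pass to a subsequence with a defect measure. The first bound in (9), and the invariance of $|f_k|$ under $z\mapsto e^{i\phi}z$, show that $K=\{z_2=0\}$.

The point $p_j=(j,1)/\sqrt{1+j^2}$ is at distance $\arctan(1/j)$ from $K$. On its neighbourhood $O_j=\{|1-j^2w^2|<e^{-24j^4}\}$, the second bound in (9) gives $|f_k|\le A_je^{-3k}$. Hence $u_h=O(e^{-2/h})$ on $O_j$.

Let $H_j\subset O_j$ be a small geodesic sphere about $p_j$. A thin tube about $H_j$ is lacunary with $Q=I$ and $C=2$. We have $0<d(H_j,K)<1/j$ and $\|u_h\|_{H_j}=O(e^{-2/h})$, so (1) fails. ∎

### Case 2: resonant wells

Take $M=[-1,1]\times(\mathbb R/2\pi\mathbb Z)^2$, with Dirichlet conditions and metric
$$g=dx^2+(1+V(x))^{-1}d\phi^2+(1+V(x))\,dz^2,\qquad 0\le V\le1.$$
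Suppose $k\in\mathbb N$ and $v$ is real with
$$-v''+k^2Vv=Ev,\qquad v(\pm1)=0,\qquad \|v\|=1. \tag{10}$$
Then $u=v(x)e^{ik\phi}/2\pi$ is a normalized eigenfunction with $h^{-2}=k^2+E$. We choose $V$ by Baire's theorem.

Fix a smooth $V_0:[-1,1]\to[0,1]$ whose zeros are exactly $0$ and the points $y_j=2^{-j}$, $j\ge1$, all of infinite order. Choose $c_j\in(0,1)$ with $V_0>c_j^2$ on $J_j=[\frac58y_j,\frac34y_j]$. Put
$$\eta_j=c_jy_j/100,\qquad x_j=y_j-\eta_j,\qquad I_j=(x_j,\ y_j+\eta_j).$$
Let $\mathcal V$ be the closed subset of $C^\infty[-1,1]$ defined by $0\le V\le V_0$ and by $V=V_0$ on $[0,1]\setminus\bigcup I_j$. Let $\mathcal G_{j,m}$ consist of those $V\in\mathcal V$ for which (10) has a solution with
$$k>m,\qquad E<k,\qquad |v(x_j)|<e^{-k^2},\qquad \int_{|x|>1/m}v^2<1/m. \tag{11}$$
This set is open, because the eigenvalues are simple and so the eigenpairs depend continuously on $V$.

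**The set $\mathcal G_{j,m}$ is dense.** We use the following fact. Suppose a continuous potential $V\ge0$ on a compact interval vanishes exactly on a subinterval of length $\ell$ and at countably many other points. Then the lowest Dirichlet eigenvalue of $-\partial_x^2+k^2V$ increases to $\pi^2/\ell^2$ as $k\to\infty$, and the ground state concentrates on that subinterval. Indeed, a sine test function gives
$$\int v'^2+k^2\int Vv^2\le\pi^2/\ell^2. \tag{12}$$
So the ground states are precompact in $C^0$, and their limits vanish off the subinterval. Lower semicontinuity and Poincaré's inequality give the limiting eigenvalue.

Given $V\in\mathcal V$, first replace it by $(1-\varepsilon)V+\varepsilon V_0$, so that it has the same zeros as $V_0$. Take a smooth $\vartheta:\mathbb R\to[0,1]$ that vanishes exactly on $[0,1]$ and equals $1$ off $(-1,2)$. Multiply $V$ by $\vartheta(-x/\ell)$ on $\{x\le0\}$ and by $\vartheta((x-y_j)/\ell')$ on $\{x\ge0\}$, where $\ell'\in[\ell/2,2\ell]$. Since $V$ is flat at its zeros, for small $\ell$ the result lies in $\mathcal V$ and is $C^\infty$-close to $V$, uniformly in $\ell'$. Fix such an $\ell<\min(1/m,\eta_j/4)$.

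The lowest Dirichlet eigenvalue on $[-1,x_j]$ is independent of $\ell'$ and tends to $\pi^2/\ell^2$. The one on $[x_j,1]$ tends to $4\pi^2/\ell^2$ when $\ell'=\ell/2$, and to $\pi^2/(4\ell^2)$ when $\ell'=2\ell$. So for each large $k$, some $\ell'$ makes the two equal. Glue the two ground states, scaled so that $v'(x_j)=-1$. This gives an eigenfunction on $[-1,1]$ with $v(x_j)=0$ and $E\le\pi^2/\ell^2$.

It remains to locate its mass for large $k$.

- On $I_j$ we have $|v''|\le k^2|v|$, hence $|v|\le e^{2\eta_jk}$. By (12), the right ground state has most of its mass in $I_j$. Thus $\|v\|_{(x_j,1)}\le Ae^{c_jy_jk/50}$.
- On $[\frac58y_j,x_j]$ the function $v$ is nonnegative and convex, so $v\ge x_j-x$ and $v'\le-1$. On $J_j$ we have $v''\ge c_j^2k^2v$. Comparison with a hyperbolic cosine gives $v\ge ce^{c_jy_jk/16}$ on the left half of $J_j$.

So the left ground state dominates, and it concentrates on $[-\ell,0]$. After normalization, (11) holds for large $k$. This proves density.

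**The sequence.** Choose $V\in\bigcap_{j,m}\mathcal G_{j,m}$. Take solutions satisfying (11) along a sequence of pairs $(j,m)$ in which every $j$ occurs infinitely often and $m\to\infty$ so fast that $h$ decreases. Then $hk\to1$, $\|h\partial_xu\|\to0$, and $v^2dx\to\delta_0$. So the whole sequence has a defect measure, and $K=\{x=0\}$.

The tori $H_j=\{x=x_j\}$ have collars with $r=1/4$ and a common $\kappa$, and $d(H_j,K)=x_j\to0$. For each $j$ we have $\|u_h\|_{H_j}<e^{-k^2}$ infinitely often.

Since $V(x_j)>0$, we have $(v^2)''\ge ck^2v^2$ near $x_j$. Also $\sup v^2\le2\sqrt k$. The maximum principle gives $u_h=O(e^{-C_j/h})$ on a tube about $H_j$, so $Q=I$ is lacunary there. Finally,
$$W=(hD_x)^2+(hD_\phi-hk)^2+(hD_z)^2+h^2(k^2V-E)$$
annihilates $u_h$ and is $h$-elliptic on this tube. Like the operators of [CT, §5.2], it contains convergent $h$-dependent constants. ∎

**Separated cutoffs.** Let $L$ be convolution in $(x,\phi,z)$ with the kernel of $(1-h^2\Delta_{\mathbb R^3})^{-1}$, smoothly cut off at distance $h^{1/2}$. The cutoff changes that operator by an $O(h^\infty)$ smoothing term. Let $Q$ be $LW$, made properly supported in the tube by a fixed cutoff equal to $1$ near the diagonal. Then $Q$ is elliptic of order zero. If $\chi_1=1$ near $\operatorname{supp}\chi_2$, then $\chi_2Q\chi_1u=\chi_2L[W,\chi_1]u=0$ for small $h$. Under this weaker form of (L), the tubes in Case 2 are therefore lacunary with every rate $C$.

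**Where the argument of [CT] needs correction.** In §2.3 there, a region of fixed tangential width is treated as having width $O(\varepsilon)$. Case 1 shows that the resulting tube estimate, [CT, Theorem 2], also needs $\tau_0$ to depend on $H$. In §3.4 there, an error $O(h^\infty)\|\chi_1u_h\|$ is absorbed into the norm of $u_h$ on a smaller tube, although that norm can be exponentially smaller.
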